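\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newcommand{\e}{\widetilde e}
\newcommand{\f}{\widetilde f}
\newcommand{\ol}{\overline}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Plactic monoids for types $B_n$ and $D_n$ by erasing letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lecouvey's presentation of the plactic monoids of
$U_q(so_{2n+1})$ and $U_q(so_{2n})$, with and without spin columns. The
relations of length three and the contraction relations are obtained by
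restriction to Levi subalgebras, which on words amounts to erasing letters.
This replaces the verification that each of these relations commutes with each
Kashiwara operator.
\end{abstract}

\section{Introduction}

Two words on $\{1\prec\cdots\prec n\}$ have the same Schensted tableau exactly
when they are connected by Knuth's relations
\[
yzx\equiv yxz\quad(x\preceq y\prec z),\qquad
xzy\equiv zxy\quad(x\prec y\preceq z).
\]
Words are also the vertices of the crystal graph of the tensor algebra of the
vector representation of $U_q(sl_n)$. Write $w_1\sim w_2$ when an isomorphism
between connected components of this graph sends $w_1$ to $w_2$. Then $\sim$ is
Knuth's congruence \cite{DJM}, \cite{LLT}.

The relation $\sim$ makes sense in every type, and Littelmann \cite{Li} built a
general plactic algebra from his path model. For type $C_n$, explicit relations
were stated in \cite{LLT}, then corrected and proved by Lecouvey \cite{L1}. For
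types $B_n$ and $D_n$, Lecouvey showed that $\sim$ is generated by relations of
length three together with contractions of columns
\cite[Theorem 3.2.4]{L2}. He extended this to words containing spin columns
\cite[Theorem 4.2.8]{L2}. His presentation is an input to the rewriting systems
of \cite{CGM}. Related results are the description of symplectic admissible
columns by an $sl_2$-crystal \cite{HK} and the presentations of monoidal
categories of crystals in \cite{AHT}.

In this article we reprove Lecouvey's two theorems. There are two things to
show:
\begin{itemize}
\item the listed relations are the graphs of crystal isomorphisms;
\item highest weight words of equal weight are congruent.
\end{itemize}
The first point is the laborious one. In \cite{L1} it is proved by applying each
operator $\f_i$ to each relation and sorting out the resulting cases. In
\cite{L2}, where the lists are longer, the reader is referred to that method.

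We go in the opposite direction. The isomorphisms exist for reasons of highest
weight, and we ask what they can be. An isomorphism remains one when some
colours are forgotten, and the letters which the remaining colours do not see
can then be erased. For the relations of length three we erase $1$ and $\bar1$.
By induction on the rank only two possibilities remain, and a single signature
decides between them. For a contraction we erase the very letters that the
relation removes. After raising with the remaining colours, the resulting column
is determined by its length and weight. Both arguments treat $B$ and $D$
together. We assume only the basic properties of crystals recalled in part 2.
In particular we use neither the splitting of columns nor the combinatorial
characterization of tableaux in \cite{KN}.

The two-step plan, the description of the domains of the relations by conditions
on factors, and the treatment of highest weight words in Lemma \ref{normal}
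follow \cite{L1}, \cite{L2}. Lemma \ref{stable} is essentially in \cite{KN}; we
include a direct proof. Determining a map of crystals by its Levi restrictions is
a familiar device for Kirillov--Reshetikhin crystals \cite{FOS}, and the extreme
letters of orthogonal columns are deleted for another purpose in \cite{W}.

Part 2 fixes conventions. Part 3 contains the proof for the vector
representations and the Schensted correspondence. Part 4 adds the spin
representations.

\begin{notation}
We take $n\geq1$ in type $B$ and $n\geq2$ in type $D$. A statement which names no
type holds for both. Numbers of statements in \cite{L2} refer to the arXiv
version.
\end{notation}

\section{Conventions for crystal graphs}

\subsection{Kashiwara's operators}

Our crystals are those of finite-dimensional modules, with colours $1,\dots,n$.
Since $0$ will be a letter, we regard $\e_i$ and $\f_i$ as mutually inverse
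partial maps, and say that they \emph{kill} the vertices where they are
undefined. As usual $\varepsilon_i(b)$ and $\varphi_i(b)$ count how many times
$\e_i$ and $\f_i$ apply to $b$. A vertex killed by every $\e_i$ is
\emph{highest}. Tensor products of vertices are written as words. We use two
standard facts \cite{Ka}.

\begin{itemize}
\item[(K1)] Each component has a unique highest vertex. Its weight is dominant,
and the $\f_i$ generate the component from it. Two components are isomorphic if
and only if their highest weights agree. The isomorphism is then unique and
preserves weights.
\item[(K2)] The \emph{$i$-signature} of a word is obtained by replacing each of
its letters $b$ by $-^{\varepsilon_i(b)}+^{\varphi_i(b)}$. Cancel factors $+-$ as
long as possible. Then $\f_i$ acts on the letter carrying the leftmost surviving
$+$, and $\e_i$ on the letter carrying the rightmost surviving $-$. If there is
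no such sign, the operator kills the word.
\end{itemize}

A union of components is called \emph{stable}. By (K2), a set of words of given
length is stable if it is defined by requiring certain factors to lie, or not to
lie, in stable sets. A \emph{morphism} is a map on a stable set which sends each
component isomorphically onto a component. By (K1), we define a morphism by
assigning to each highest vertex a highest vertex of the same weight.

\begin{lemma}\label{plan}
Let $\equiv$ be the congruence generated by relations $u\equiv\theta(u)$, where
$\theta$ runs over a family of morphisms and $u$ over the domain of $\theta$.
Then $w_1\equiv w_2$ implies $w_1\sim w_2$. The converse holds if any two highest
words of the same weight are congruent.
\end{lemma}

\begin{proof}
By (K2), the substitution $aub\mapsto a\theta(u)b$ commutes with the operators.
So $w_1\equiv w_2$ implies $w_1\sim w_2$, and also $\f_iw_1\equiv\f_iw_2$ when
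these are defined. If $w_1\sim w_2$, one product of $\f_i$'s leads to $w_1$ and
$w_2$ from two highest words of the same weight. This gives the converse.
\end{proof}

For a set $J$ of colours, define $\sim_J$ like $\sim$ in the coloured graph which
keeps only the arrows with colour in $J$, disregarding weights. A word is
\emph{$J$-inert} if its $j$-signature cancels completely for every $j\in J$.

\begin{lemma}\label{erase}
Suppose $w_1\sim w_2$, and let $w_1',w_2'$ be obtained from $w_1,w_2$ by erasing
some $J$-inert factors. Then $w_1'\sim_Jw_2'$.
\end{lemma}

\begin{proof}
By (K2), an operator with colour in $J$ never changes a $J$-inert factor, and acts
on the other letters as if this factor were absent. Hence
$w_1'\sim_Jw_1\sim_Jw_2\sim_Jw_2'$.
\end{proof}

\subsection{Tensor powers of the vector representations}

The crystal of the vector representation \cite{KN} is the ordered alphabet $X$
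equal to
\begin{align*}
\mathcal B_n&=\{1\prec\cdots\prec n\prec0\prec\bar n\prec\cdots\prec\bar1\}
\quad\text{or}\\
\mathcal D_n&=\{1\prec\cdots\prec n-1\prec n,\bar n\prec\ol{n-1}\prec\cdots
\prec\bar1\},
\end{align*}
where $n$ and $\bar n$ are incomparable in $\mathcal D_n$. For $i<n$ the
$i$-arrows are $i\to i+1$ and $\ol{i+1}\to\bar\imath$. The $n$-arrows are
$n\to0\to\bar n$ in type $B$, and $n-1\to\bar n$, $n\to\ol{n-1}$ in type $D$.
Let $G_n$ be the crystal of all words on $X$.

Put $\bar{\bar k}=k$, $|k|=|\bar k|=k$ and $|0|=n+1$. Up to a shift of labels, the
letters with $|x|>k$ and the colours $>k$ form the alphabet of the same type and
of rank $n-k$, whenever this rank is allowed. In type $D$, the \emph{mirror
symmetry} exchanges the letters $n,\bar n$ and the colours $n-1,n$. It preserves
all the relations considered below.

The weight of $w$ is $d(w)=(d_1,\dots,d_n)$, where each letter $k$ contributes $1$
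to $d_k$ and each $\bar k$ contributes $-1$. A weight $\lambda$ is dominant when
$\lambda_1\geq\cdots\geq\lambda_n\geq0$ in type $B$, and when
$\lambda_1\geq\cdots\geq\lambda_{n-1}\geq|\lambda_n|$ in type $D$. By (K2), $ux$
is highest if and only if $u$ is highest and
$\varepsilon_i(x)\leq\varphi_i(u)=\langle d(u),\alpha_i^\vee\rangle$ for all $i$.
For $u$ highest and $x\in X$ this reads
\begin{equation}\label{H}
ux\text{ is highest}\iff d(ux)\text{ is dominant, and }d_n(u)>0\text{ if }x=0.
\end{equation}

\subsection{Crystal graphs of the spin representations}

A \emph{spin column} is a subset $s$ of $X\setminus\{0\}$ containing exactly one
of $k,\bar k$ for each $k$. Accordingly $d_k(s)=\frac12$ or $-\frac12$. The spin
columns form the crystal of the spin representation in type $B$, and of the sum
of the two spin representations in type $D$ \cite{KN}. Here $\f_is$ is the spin
column of weight $d(s)-\alpha_i$ if there is one, so each signature of $s$ is $+$,
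$-$ or empty. The highest spin columns are $\sigma=\{1,\dots,n\}$ and, in type
$D$, its mirror image. Let $\mathfrak G_n$ be the crystal of all words in letters
of $X$ and spin columns. Criterion (\ref{H}) also holds for $u\in\mathfrak G_n$.

\section{Plactic monoids and Schensted correspondences in $G_n$}

\subsection{Admissible columns and orthogonal tableaux}

We identify columns and tableaux with their readings. A \emph{row} will always
mean a two-letter word $ab\neq00$ with $a\succeq b$. A \emph{column} is a word,
possibly empty, with no row as a factor. It is strictly increasing, apart from a
middle block of zeros in type $B$ or of alternating letters $n,\bar n$ in type
$D$. Let $N_C(k)$ be the number of letters $x$ of $C$ with $|x|\leq k$. A column
$C$ is \emph{admissible} if it has length at most $n$ and
\begin{equation}\label{A}
N_C(k)\leq k\quad\text{for }k=1,\dots,n.
\end{equation}
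If $z$ is the least index at which (\ref{A}) fails, then $C$ contains both $z$ and
$\bar z$. So this definition agrees with that of \cite[\S3.1]{L2}.

\begin{lemma}\label{stable}
The rows, the columns, the columns satisfying (\ref{A}) and the admissible
columns form stable sets.
\end{lemma}

\begin{proof}
Consider an $i$-arrow between two-letter words. An $i$-inert letter compares in
the same way with both ends of an $i$-arrow of $X$, so we may assume that neither
letter is $i$-inert. For $i=n$ in type $B$, the rows concerned form the full
string $nn\to0n\to\bar nn\to\bar n0\to\bar n\bar n$. Otherwise our arrow lies on a
string $ab\to a'b\to a'b'$, where $a\to a'$ and $b\to b'$ are $i$-arrows. These
three words are rows if $a\succeq b$ and columns if $a\prec b$. Thus rows are
stable, and therefore so are columns.

Suppose that an $i$-arrow, in either direction, joins a column satisfying
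(\ref{A}) to a column $C$ violating it. The arrow can change only one number
$N(k)$, where $k=i$, except that $k=n-1$ for $i=n$ in type $D$. So (\ref{A}) fails
for $C$ only at $k$. Hence $C$ contains $k$ and $\bar k$ and, if $k<n$, no letter
of absolute value $k+1$. Its $i$-signature is $+-$ if $k<n$, and
${+}{+}(-+)^r{-}{-}$ if $k=n$. Both cancel completely, a contradiction.
\end{proof}

Put $c_p=12\cdots p$ for $0\leq p\leq n$, and $\bar c_n=1\cdots(n-1)\bar n$ in type
$D$. By (\ref{H}), if $c_px$ is a highest column, then $x$ is $p+1$, or $\bar p$,
or $0$ (type $B$, $p=n$), or $\bar n$ (type $D$, $p=n-1$). So the highest
admissible columns are the $c_p$ and $\bar c_n$. The highest non-admissible
columns obtained from them by adding one letter are
\begin{equation}\label{minimal}
c_p\bar p\quad(1\leq p\leq n),\qquad \bar c_nn\quad(\text{type }D),\qquad
c_n0\quad(\text{type }B).
\end{equation}

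\begin{lemma}\label{rigid}
Let $C$ be an admissible column.
\begin{enumerate}
\item[\rm(i)] Suppose that $\e_1,\dots,\e_{j-1}$ kill $C$, where $j\leq n$, and
that $C$ contains a letter $j$ not preceded by $\bar\jmath$. Then $C$ begins with
$c_j$ and has no further letter of absolute value $\leq j$.
\item[\rm(ii)] Among the admissible columns killed by $\e_1,\dots,\e_{n-1}$, each
is determined by its length and weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $j>1$ then $C$ contains $j-1$, for otherwise its $(j-1)$-signature would
begin with $-$. Continuing downwards, $C$ begins with $c_j$. The rest follows from
$N_C(j)\leq j$.

(ii) By (i), such a column has the form $c_p\zeta^ru$. Here $\zeta=0$ in type $B$,
$\zeta=\bar nn$ in type $D$, and $u$ is a strictly increasing word of barred
letters of absolute value $>p$. The weight gives $p$ and $u$, and then the length
gives $r$.
\end{proof}

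For a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, let $v_\lambda$ be the
product of the words $c_p$, one for each column of height $p$ in the diagram of
$\lambda$, in increasing order of height. For a dominant $\lambda\in\mathbb Z^n$
with $\lambda_n<0$, define $v_\lambda$ by mirror symmetry. In both cases
$v_\lambda$ is highest of weight $\lambda$. As in \cite[\S3.1]{L2}, the
\emph{orthogonal tableaux} of shape $\lambda$ are the vertices of the component of
$v_\lambda$. By (K1), for each $w\in G_n$ there is a unique orthogonal tableau
$P(w)\sim w$.

\subsection{Plactic monoids for types $B_n$ and $D_n$}

Call a column \emph{minimal} if it is not admissible but all its proper factors
are.

\begin{definition}
The monoids $Pl(B_n)$ and $Pl(D_n)$ are the quotients of $X^*$ by the congruence
$\equiv$ generated by the following relations.
\begin{itemize}
\item[$R_1$:] $yzx\equiv yxz$ for $x\preceq y\prec z$, and $xzy\equiv zxy$ for
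$x\prec y\preceq z$, provided that $x,z$ are not a pair $k,\bar k$ and that $0$
does not occur twice in the word.
\item[$R_2$:] $y\,\ol{(x-1)}\,(x-1)\equiv yx\bar x$ and
$x\bar xy\equiv\ol{(x-1)}\,(x-1)\,y$ for $x\preceq y\preceq\bar x$, where
$1\prec x\preceq n$ in type $B$ and $1\prec x\prec n$ in type $D$.
\item[$R_3$:] $abx\equiv axb$ and $a\bar xb\equiv\bar xab$ for $x\prec a$, where
$ab=00$ in type $B$ and $ab\in\{n\bar n,\bar nn\}$ in type $D$.
\item[$R_4$:] In type $B$, $0\bar nn\equiv\bar nn0$. In type $D$, for
$a\in\{n,\bar n\}$,
\[
a\,\ol{(n-1)}\,(n-1)\equiv aa\bar a\quad\text{and}\quad
\bar aaa\equiv\ol{(n-1)}\,(n-1)\,a.
\]
\item[$R_5$:] $w\equiv\widetilde w$ for each minimal column $w$. If $w$ violates
(\ref{A}), let $z$ be least with $N_w(z)>z$. Then $\widetilde w$ is obtained by
erasing $z$ and $\bar z$, taken adjacent if $z=n$ in type $D$. If $w$ satisfies
(\ref{A}), it contains $0$, and $\widetilde w$ is obtained by erasing one $0$.
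\end{itemize}
\end{definition}

These are the relations of \cite[Definitions 3.2.2 and 3.2.3]{L2}, numbered as
they are there for type $D$. In type $B$, the families $R_1^B\cup R_2^B$, $R_3^B$
and $R_4^B$ of \cite{L2} are our $R_1$, $R_2\cup R_4$ and $R_3$.

\begin{theorem}[Lecouvey]\label{main}
For all $w_1,w_2\in G_n$,
\[
w_1\sim w_2\iff w_1\equiv w_2\iff P(w_1)=P(w_2).
\]
\end{theorem}

The first and third conditions are equivalent by the definition of $P$. The next
three statements verify the hypotheses of Lemma \ref{plan}, and so prove the
theorem.

\subsubsection{Relations of length three}

\begin{proposition}\label{knuth}
There is a morphism $\xi$ such that $R_1,\dots,R_4$ are exactly the relations
$u\equiv\xi(u)$.
\end{proposition}

\begin{proof}
The vertex $1\bar1$ is isolated. So Lemma \ref{stable} shows that the sets
\begin{align*}
\cL&=\{abc:\ ab\text{ is a column other than }1\bar1,\ bc\text{ is a row}\},\\
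\cR&=\{abc:\ ab\text{ is a row},\ bc\text{ is a column other than }1\bar1\}
\end{align*}
are stable. Let $y$ run over the letters with an arrow $1\to y$. Thus $y=2$,
except that $y=0$ for $B_1$ and $y\in\{2,\bar2\}$ for $D_2$. By (\ref{H}), the
highest words of length two are $11$, $1y$ and $1\bar1$. Their weights are
distinct, so
\begin{equation}\label{two}
ab\sim a'b'\quad\Longrightarrow\quad ab=a'b'.
\end{equation}
The highest words of $\cL$ are the $1y1$, and those of $\cR$ are the $11y$. Hence
there is a unique isomorphism $\xi:\cL\to\cR$. We identify it by induction on $n$.

For $B_1$, each set is a single string:
\[
\begin{array}{c|ccccc}
u&101&001&0\bar11&0\bar10&0\bar1\bar1\\
\xi(u)&110&010&\bar110&\bar100&\bar10\bar1
\end{array}
\]
For $D_2$, each set consists of two $2$-strings, the second being the image of the
first under $\f_1$, and of their mirror images:
\[
\begin{array}{c|cccc|cccc}
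u&121&\bar221&\bar2\bar11&\bar2\bar1\bar2&122&\bar222&\bar2\bar12&\bar2\bar1\bar1\\
\xi(u)&112&\bar212&\bar2\bar22&\bar2\bar2\bar1&212&\bar112&\bar1\bar22&
\bar1\bar2\bar1
\end{array}
\]
These are the $5$ relations of $B_1$ and the $16$ relations of $D_2$.

In higher rank, put $J=\{2,\dots,n\}$ and $X'=X\setminus\{1,\bar1\}$. Let
$\xi':\cL'\to\cR'$ be the isomorphism for the alphabet $X'$, where $2\bar2$ plays
the role of $1\bar1$. By induction, $\xi'$ gives the relations involving neither
$1$ nor $\bar1$. The other relations are the lines of the following table, in
which $a,b\in X'$. By the definition of $\cL$ and $\cR$, its two sides list
$\cL\setminus\cL'$ and $\cR\setminus\cR'$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|c|c}
d_1&\cL\setminus\cL'&\cR\setminus\cR'\\\hline
2&1a1&11a\\
1&1ab\text{ if $ab$ is a row, }ab1\text{ if not}&a1b\\
0&a\bar11&a2\bar2\\
0&2\bar2a&\bar11a\\
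-1&a\bar1b&ab\bar1\text{ if $ab$ is a row, }\bar1ab\text{ if not}\\
-2&a\bar1\bar1&\bar1a\bar1
\end{array}
\]
We show that $\xi$ sends each left entry to the right entry. It preserves
weights, and in particular $d_1$. This settles $d_1=\pm2$.

For $d_1=\pm1$, erase the $J$-inert letter $1$ or $\bar1$ from $u$ and $\xi(u)$. By
Lemma \ref{erase} and (\ref{two}) for $X'$, the two remaining words are equal, as
required.

For $d_1=0$, each of the four entries is, as $a$ varies, a $J$-component
isomorphic to $X'$. The sets $\cL'$ and $\cR'$ have no such component. So $\xi$
maps $\cL'$ onto $\cR'$, where it equals $\xi'$ by uniqueness, and it matches the
two left entries with the two right entries, preserving $a$. The $1$-signatures
of $2\bar11$ and $\bar112$ are ${-}{-}{+}$ and ${-}{+}{-}$, so $\f_1$ kills only
the second word. Therefore $\xi(2\bar11)\neq\bar112$, and the matching is the one
in the table.
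\end{proof}

\subsubsection{Contraction relations}

\begin{proposition}\label{contract}
The minimal columns form a stable set, on which $w\mapsto\widetilde w$ is a
morphism.
\end{proposition}

\begin{proof}
Stability follows from Lemma \ref{stable}. The highest minimal columns are those
of (\ref{minimal}). Sending them respectively to $c_{p-1}$, $c_{n-1}$ and $c_n$
defines a morphism $\kappa$ whose values are admissible columns. As condition
(\ref{A}) is stable, $\kappa$ lowers the length by $1$ if $w$ satisfies it, and by
$2$ otherwise. So $\kappa(w)$ and $\widetilde w$ have the same length and weight.
Moreover $w$ becomes admissible when its last letter is removed, so it has length
at most $n+1$, and $N_w(k)\leq k+1$ for all $k$. It follows that $\widetilde w$ is
an admissible column too.

To prove $\kappa(w)=\widetilde w$, we choose below a set $J$ for which the factors
erased by $R_5$ are $J$-inert. Then $\widetilde w\sim_J\kappa(w)$ by Lemma
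\ref{erase}. Apply the same operators $\e_j$, $j\in J$, to both words for as long
as possible. This turns $\widetilde w$ and $\kappa(w)$ into admissible columns $C$
and $C'$ of equal length and weight, both killed by all $\e_j$ with $j\in J$. It
suffices to show that $C=C'$.

Suppose first that the erased factor is $0$ or, in type $D$, $\bar nn$ (the case of
$n\bar n$ is its mirror image). Take $J=\{1,\dots,n-1\}$. Then $C=C'$ by Lemma
\ref{rigid}(ii).

Otherwise $w=u\,z\,v\,\bar z\,u'$ and $\widetilde w=uvu'$, with $z<n$ in type $D$.
Let $J$ consist of all colours for which the letters $z$ and $\bar z$ are inert.
We claim that $C$ contains no $0$ and no pair $k,\bar k$. The letters $z,\bar z$ do
not occur in $C$. Since $J$ contains $1,\dots,z-2$, Lemma \ref{rigid}(i) excludes
pairs with $k<z$. The letters of $C$ of absolute value $>z$ form a factor $v_0$
coming from $v$. As $N_w(z)=z+1$, the column $v$ has length at most $n-z$, and
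$N_v(k)\leq k-z$ for $z<k\leq n$. If $z=n$ in type $B$ or $z=n-1$ in type $D$, then
$v_0$ is empty or is a single nonzero letter. In all other cases, $v$ is
admissible for the alphabet of rank $n-z$, and $J$ contains all the colours $>z$.
So $v_0$ is a highest admissible column for that alphabet, that is, a shift of
some $c_p$ or of $\bar c_{n-z}$. This proves the claim.

By the claim, $C$ has length $\sum_k|d_k(C)|$. Any word of the same length and
weight has the same letters as $C$, and only their increasing arrangement is a
column. Hence $C'=C$.
\end{proof}

\begin{example}
In type $B_4$ take $w=230\bar3\bar2$. Then $z=3$, $\widetilde w=20\bar2$ and
$J=\{1,4\}$. We get $C=\e_1\e_4\widetilde w=14\bar2$, the only column of length $3$
and weight $(1,-1,0,1)$.
\end{example}

\subsubsection{Highest weight words}

\begin{lemma}\label{normal}
Every highest word of $G_n$ of weight $\mu$ is congruent to $v_\mu$.
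\end{lemma}

\begin{proof}
For $1\leq k\leq p$ we have
\[
c_p\,k\equiv1\cdots(k-1)\,k\,k\,(k+1)\cdots p\equiv k\,c_p.
\]
Indeed, the first relation of $R_1$ moves the last letter leftwards until it meets
the other $k$, and the second relation moves that other $k$ to the front. So the
words $c_p$ commute with each other modulo $\equiv$.

By induction on the length, it suffices to treat a highest word $v_\lambda x$ of
weight $\mu$, with $x\in X$. The integers $\lambda_n$ and $\mu_n$ cannot have
opposite signs, so by mirror symmetry we may assume that $\lambda$ and $\mu$ are
partitions. According as $x$ is $p$, $\bar p$ or $0$, criterion (\ref{H}) shows
that $c_{p-1}$, $c_p$ or $c_n$ is one of the factors defining $v_\lambda$ (the
empty word $c_0$ always counts as one). Move this factor to the right end, and use
\[
c_{p-1}\,p=c_p,\qquad c_p\,\bar p\equiv c_{p-1},\qquad c_n\,0\equiv c_n,
\]
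where the last two are instances of $R_5$. Reordering the factors gives $v_\mu$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Schensted-type correspondences}

An \emph{oscillating tableau} of length $l$ is a sequence
$0=\lambda^0,\lambda^1,\dots,\lambda^l$ of dominant weights in $\mathbb Z^n$, in
which each step changes one coordinate by $\pm1$. In type $B$ a step may also
leave the weight unchanged, provided that its last coordinate is positive. (This
proviso is not written in \cite[Definition 3.4.1]{L2}, but surjectivity requires
it.) Let $Q(w)$ be the sequence of the shapes of $P(u)$, for $u$ running over the
prefixes of $w$.

\begin{corollary}[Lecouvey]
The map $w\mapsto(P(w),Q(w))$ is a bijection from words of length $l$ to pairs
formed by an orthogonal tableau and an oscillating tableau of length $l$ ending at
its shape. The fibres of $P$ are the plactic classes, and those of $Q$ are the
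components of $G_n$.
\end{corollary}

\begin{proof}
By (K2), an operator keeps each prefix in its component, so $Q$ is constant on
components. For a highest word, $Q$ lists the weights of the prefixes. Letters are
determined by their weights, so by (\ref{H}) $Q$ is a bijection from highest words
to oscillating tableaux. By (K1), $P$ maps each component bijectively onto the
tableaux of the corresponding shape. Its fibres are given by Theorem \ref{main}.
\end{proof}

\section{Plactic monoids for $\mathfrak G_n$}

\subsection{Relations involving spin columns}

In this part $s,s',t$ denote spin columns and $x,y$ denote letters of $X$. The
weight of a highest word $ss'$ is dominant with coordinates in $\{0,\pm1\}$, so it
is the weight of a unique highest admissible column. This defines a morphism
$\theta$ from the words $ss'$ to the admissible columns.

\begin{definition}
The monoids $\mathfrak{Pl}(B_n)$ and $\mathfrak{Pl}(D_n)$ are generated by the
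letters and the spin columns, subject to $R_1,\dots,R_5$ and to the following
relations. In $R_6$ and $R_7$, $s'$ is determined by equality of weights.
\begin{itemize}
\item[$R_6$:] $sx\equiv s'$ if no letter of $s$ is $\succeq x$.
\item[$R_7$:] $sx\equiv ys'$ otherwise. Here $y$ is the least letter $\succeq x$ of
$s$, or of $s\cup\{0\}$ when $x\preceq n$ in type $B$.
\item[$R_8$:] $ss'\equiv\theta(ss')$ whenever $\theta(ss')$ is not empty.
\end{itemize}
\end{definition}

These are the relations of \cite[Definitions 4.2.3 and 4.2.5]{L2}. There $R_8$ is
written with crystal isomorphisms $S^B$, $S_n^D$, $S_{n-1}^D$, which by (K1) invert
$\theta$ component by component. We shall see that it makes no difference whether
the empty column is allowed in $R_8$.

\begin{proposition}\label{spin}
There is a morphism $\psi$ such that $R_6$ and $R_7$ are exactly the relations
$sx\equiv\psi(sx)$.
\end{proposition}

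\begin{proof}
Let $sx$ be highest. By (\ref{H}), either $x=1$, and we send $sx$ to the highest
word $1s$, or $d(sx)$ is the weight of a highest spin column, to which we send $sx$.
This defines $\psi$. As in \cite{L2}, we start from the words $sx$ with $x\in s$.
Their weight has a coordinate $\pm\frac32$, which forces $\psi(sx)=xs$, in agreement
with $R_7$.

For a spin column $t$, let $x_1\prec\cdots\prec x_m$ be its \emph{chain}: the
letters of $t$, together with $0$ in type $B$. Let $t_j$ be the spin column of weight
$d(t)-d(x_j)$. It is obtained by changing $x_j$ into $\bar x_j$, and equals $t$ if
$x_j=0$. Each word $sx$ with $x\notin s$ is uniquely of the form $t_jx_j$. When
$x_j\prec\bar x_j$, the chain has a letter strictly between these two. So $R_6$ and
$R_7$ ask us to prove
\begin{equation}\label{chain}
\psi(t_jx_j)=x_{j+1}t_{j+1}\quad(j<m),\qquad\psi(t_mx_m)=t.
\end{equation}

Suppose that $t$ is highest. Then so is $t_mx_m$, which gives the last equation.
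For $j<m$ there is an arrow $x_j\to x_{j+1}$, say of colour $i$, and
$\f_it_{j+1}=t_j$. As $x_j\in t_{j+1}$, we know that $\psi(t_{j+1}x_j)=x_jt_{j+1}$.
The $i$-signatures of these words contain no $-$, so $\f_i$ acts on the left factor
of each. This yields (\ref{chain}).

It remains to pass from $t$ to $t'=\f_it$. The chain of $t$ contains the sources of
both $i$-arrows of $X$, and its other letters are $i$-inert. Moving these two
letters along their arrows gives the chain of $t'$, in increasing order. If $x_j$ is
$i$-inert, $\f_i$ acts on $t_j$ in both $t_jx_j$ and $x_jt_j$. Otherwise the
$i$-signatures of $(x_j,t_j)$ are $(+,\emptyset)$, $(++,-)$ or $(-+,+)$, and $\f_i$
acts on $x_j$ in both words. In every case $\f_i(t_jx_j)=t_j'x_j'$ and
$\f_i(x_jt_j)=x_j't_j'$. So applying $\f_i$ to (\ref{chain}) gives (\ref{chain})
for $t'$.
\end{proof}

\subsection{The presentation theorem}

\begin{theorem}[Lecouvey]
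For all $w_1,w_2\in\mathfrak G_n$, we have $w_1\sim w_2$ if and only if
$w_1\equiv w_2$.
\end{theorem}

\begin{proof}
All the relations come from the morphisms $\xi,\kappa,\psi,\theta$. By Lemma
\ref{plan}, it suffices to show that the class of a highest word depends only on
its weight.

Put $\tau=\{1,\bar n,\dots,\bar2\}$. The word $\sigma\tau$ is highest of weight
$d(1)$, so $\theta(\sigma\tau)=1$. Thus every letter is a value of $\theta$, and by
$R_8$ every word is congruent to a product of spin columns. Up to mirror symmetry,
the only word with empty image under $\theta$ is $\sigma\bar\sigma$, where
$\bar\sigma=\{\bar n,\dots,\bar1\}$. By $R_6$, $R_8$ and $R_5$,
\[
\sigma\bar\sigma\equiv\sigma\tau\bar1\equiv1\bar1\equiv\emptyset.
\]
So $ss'\equiv\theta(ss')$ always holds. Grouping spin columns in pairs from the
right, we see that every word is congruent to $u$ or to $su$, with $u\in G_n$. The
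first case is that of weights in $\mathbb Z^n$, and Lemma \ref{normal} settles it.

For a dominant weight $\lambda\notin\mathbb Z^n$ with $\lambda_n>0$, put
$w_\lambda=\sigma v_\mu$, where $\mu$ is the partition $\lambda-d(\sigma)$. For
$\lambda_n<0$ use mirror symmetry. We show that a highest word $su$ is congruent to
$w_{d(su)}$. By induction on the length of $u$ and by symmetry, we need only treat a
highest word $\sigma v_\mu x$ with $\mu$ a partition.

If $x\neq0$ and $\mu+d(x)$ is a partition, then $v_\mu x\equiv v_{\mu+d(x)}$ by Lemma
\ref{normal}. Otherwise (\ref{H}) leaves two cases: $x=0$, or $x=\bar n$ and
$\mu_n=0$ in type $D$. Then $R_6$ gives $\sigma x\equiv\sigma'$, where $\sigma'$ is
respectively $\sigma$ or its mirror image. Both $\sigma$ and $\sigma'$ contain every
letter of $v_\mu$, so they commute with $v_\mu$ by $R_7$. Hence
\[
\sigma v_\mu x\equiv v_\mu\sigma x\equiv v_\mu\sigma'\equiv\sigma'v_\mu,
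\]
which is the required word.
\end{proof}

\end{document}
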